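\documentclass{article}
\usepackage{amssymb,amsmath}

\newcommand{\Eff}{{\cal E}\! f\! f}
\newcommand{\RT}{{\sf RT}}
\newcommand{\T}{{\sf T}}
\newcommand{\F}{{\sf F}}
\newcommand{\id}{{\rm id}}
\newcommand{\ifte}[3]{{\sf if}\ #1\ {\sf then}\ #2\ {\sf else}\ #3}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\newenvironment{proof}{\noindent{\bf Proof}. }{\hfill\rule{2mm}{3mm}\medskip}
\newcounter{rl}
\newenvironment{rlist}{\begin{list}{\roman{rl})}{\usecounter{rl}}}{\end{list}}

\title{Short Proofs about Geometric Morphisms between Realizability Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faber and van Oosten characterized three things: the computationally dense morphisms of partial combinatory algebras (pcas), the inclusions of realizability toposes that come from an oracle, and the pcas whose topos maps to the effective topos. We give short proofs, using entailments between sets of realizers. The right adjoint of a dense morphism is applicative for formal reasons. Dialogues with an oracle are replaced by a pca that can be read off from a discrete local operator.
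\end{abstract}

\section*{Introduction}
Longley \cite{Lon} attached to each applicative morphism of pcas $\gamma :A\to B$ a regular functor $\RT(A)\to\RT(B)$. Hofstra and van Oosten \cite{HvO} found the condition, {\em computational density}, under which this functor has a right adjoint. Johnstone \cite{Joh} simplified the condition and showed that it accounts for all geometric morphisms between realizability toposes. On this basis Faber and van Oosten \cite{FvO} obtained the three characterizations announced in their abstract. We prove all three. (Our references to \cite{FvO} follow the arXiv version of August 2014.)

The first says that $\gamma$ is computationally dense exactly when its lift to nonempty subsets has a right adjoint (\cite[2.3]{FvO}; our theorem~\ref{adj}). The original proof passes through the toposes, two theorems of Johnstone, and a biequivalence for categories of assemblies. Direct arguments with realizers occur in \cite[2.4.4]{Ste} and \cite[4.6]{Zoe}. We establish the adjunction {\em before\/} asking whether the adjoint is a morphism. At that stage the adjunction is a restatement of density, and the adjoint is applicative by one transposition, with no realizer to construct. The biequivalence is not needed, and we do not reprove it.

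The second describes the inclusions $\RT(A[f])\to\RT(A)$, where $A[f]$ is $A$ with an oracle for $f$, in terms of discrete morphisms and of local operators (\cite[2.10, 3.2, 3.8]{FvO}; our \ref{disc}, \ref{least} and \ref{char}). It extends work of Hyland \cite{Hyl} and Phoa \cite{Pho}. The original proof rests on the construction of $A[f]$ by dialogues and its universal property \cite{vO06}. It also uses the effectivity of abstraction in $A[f]$ and a further recursion along coded computation sequences. We assume none of this, not even that $A[f]$ exists. Our observation is that the local operators in question are discrete, or can be made so, and that a discrete local operator already carries a pca whose universal property takes one line to check. The theorem on discrete morphisms then needs no recursion at all. A single recursion gives both the existence of $A[f]$ and the minimality of its local operator.

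The third concerns geometric morphisms to the effective topos (\cite[3.5]{FvO}; our theorem~\ref{eff}). Here the ideas remain those of \cite{FvO} and \cite[16.4]{Hyl}. We merely condense them into one direct argument.

Several ingredients are borrowed. The formula for the right adjoint comes from \cite{HvO}, the use of pairing in theorem~\ref{adj} from \cite{Joh}, and the link between applicativity and preservation of meets from \cite{Hof}. The pca of section~\ref{evsec} is the single-valued case of a construction of Kihara \cite{Kih}, who notes its factorization property and also relates partial oracles to local operators preserving unions and intersections. That paper is the closest to ours in method. The combinators we use for this pca follow Moggi's monadic translation \cite{Mog}.

Section~\ref{back} fixes the notation and lists the facts taken from the literature. Two small corrections to statements in \cite{FvO} are explained in remark~\ref{corr}.

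\section{Background}\label{back}
\subsection{Pcas and Entailment}
For partial terms, $s\preceq t$ means that if $t$ is defined then $s$ is defined and has the same value. A {\em pca\/} is a set $A$ with a partial application and elements ${\sf k},{\sf s}$ such that ${\sf k}ab=a$, ${\sf s}ab$ is defined, and ${\sf s}abc\preceq ac(bc)$.

We use the standard tools of \cite[chapter 1]{vO08}: abstraction $\langle x\rangle t$, the identity $\sf i$, pairing $\pi$, Booleans $\T,\F$, numerals $\overline{n}$, and a conditional which evaluates only the selected branch. The {\em recursion theorem\/} provides, for any term $t(y,x)$, an element $w$ with $wa\preceq t(w,a)$ for all $a$. We have $\T\neq\F$ unless $A$ is {\em trivial}, that is, a singleton.

Let $U,V\subseteq A$. We write $UV$ for $\{uv\mid u\in U,v\in V\}$ provided that all these applications are defined, and $aU$ for $\{a\}U$. Put
$$U\wedge V=\{\pi uv\mid u\in U,v\in V\},\qquad U\Rightarrow V=\{a\mid aU\subseteq V\}.$$
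For families of subsets, $U_i\vdash_AV_i$ means that one element, a {\em realizer}, lies in every $U_i\Rightarrow V_i$. Usually the index is left implicit: the variables in an entailment range over all values for which both sides are defined. Entailment is a preorder with meets given by $\wedge$, and $U\wedge V\vdash_AUV$.

\subsection{Applicative Morphisms}
An {\em applicative morphism\/} $\gamma :A\to B$ assigns a nonempty set $\gamma(a)\subseteq B$ to each $a\in A$, in such a way that $\gamma(a)\wedge\gamma(a')\vdash_B\gamma(aa')$. Write $\gamma U=\bigcup_{a\in U}\gamma(a)$. Taking unions, we get
\begin{equation}\label{app}\gamma U\wedge\gamma V\vdash_B\gamma(UV).\end{equation}
Applying this with a realizer as the first argument, we see that
\begin{equation}\label{mon}U_i\vdash_AV_i\quad\text{implies}\quad\gamma U_i\vdash_B\gamma V_i.\end{equation}
In particular $\gamma(U\wedge V)\vdash_B\gamma U\wedge\gamma V$. Morphisms compose as relations. We write $\gamma\leq\gamma'$ if $\gamma(a)\vdash_B\gamma'(a)$, and $\gamma\simeq\gamma'$ if also $\gamma'\leq\gamma$.

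\begin{definition}\em An applicative morphism $\gamma :A\to B$ is
\begin{rlist}
\item {\em decidable\/} if some $d\in B$ has $d\gamma(\T)=\{\T\}$ and $d\gamma(\F)=\{\F\}$;
\item {\em discrete\/} if the sets $\gamma(a)$ are pairwise disjoint;
\item {\em projective\/} if $\gamma\simeq\gamma'$ for a single-valued $\gamma'$;
\item {\em computationally dense}, or {\em dense\/} for short, if there is $m\in B$ with the following property: for each $b\in B$ there is $a\in A$ such that $m\gamma(aa')$ is defined and contained in $b\gamma(a')$ whenever the latter is defined.
\end{rlist}\end{definition}

The nonempty subsets of $A$, ordered by inclusion, form an order-pca $T(A)$. A morphism of order-pcas $\delta :T(B)\to T(A)$ is a function such that $\delta V\wedge\delta W\vdash_A\delta(VW)$, and $\delta V\vdash_A\delta W$ for $V\subseteq W$. By (\ref{app}), the {\em lift\/} $\tilde\gamma :U\mapsto\gamma U$ is a morphism $T(A)\to T(B)$. A morphism $\delta$ is {\em right adjoint\/} to $\tilde\gamma$ if $U\vdash_A\delta\gamma U$ and $\gamma\delta V\vdash_BV$.

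\subsection{Toposes and Local Operators}
Subtoposes of the realizability topos $\RT(A)$ correspond to {\em local operators}. These may be presented as maps $J:{\cal P}(A)\to{\cal P}(A)$ for which there are $\eta,\mu\in A$ such that, for all $U$ and $V$,
$$\eta U\subseteq JU,\qquad \mu pe\in JV\ \text{ whenever }p\in JU\text{ and }e\in U\Rightarrow JV.$$
They are preordered by $J\leq K$ iff $JU\vdash_AKU$. The pointwise meet $JU\wedge KU$ of two local operators is again one. Call $J$ {\em discrete\/} if the sets $J\{a\}$ are pairwise disjoint.

We quote four facts, all older than \cite{FvO}. Here ${\cal K}_1$ is Kleene's pca of natural numbers, and $\Eff=\RT({\cal K}_1)$.
\begin{itemize}
\item[(F1)] Each $\gamma :A\to B$ induces $\gamma^*:\RT(A)\to\RT(B)$, compatibly with composition. There is a natural transformation $\gamma^*\Rightarrow\gamma'^*$ iff $\gamma\leq\gamma'$, and $\gamma\simeq\gamma'$ gives $\gamma^*\cong\gamma'^*$ \cite{Lon}.
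\item[(F2)] Suppose $\delta :{\cal P}(B)\to{\cal P}(A)$ is such that, for all families,
\begin{equation}\label{tr}\gamma U_i\vdash_BV_i\quad\text{iff}\quad U_i\vdash_A\delta V_i.\end{equation}
Then $\gamma^*$ is the inverse image of a geometric morphism $\RT(B)\to\RT(A)$. This is an inclusion iff $V\vdash_B\gamma\delta V$, and then its local operator is $\delta\gamma$. This is general tripos theory \cite{HJP}, \cite[chapter 2]{vO08}.
\item[(F3)] Every geometric morphism $\RT(B)\to\RT(A)$ is induced, up to isomorphism, by a dense morphism $A\to B$ \cite{HvO,Joh}.
\item[(F4)] Up to $\simeq$, the only decidable morphism ${\cal K}_1\to B$ is $\kappa :n\mapsto\{\overline{n}\}$ \cite{Lon}.
\end{itemize}
Theorem~\ref{adj} uses none of them. The last two enter only in \ref{sub}, \ref{corr} and \ref{eff}, where we start from an arbitrary geometric morphism.

\subsection{Oracles}
A partial function $f$ on $A$ is {\em representable\/} with respect to $\gamma :A\to B$ if $\gamma(a)\vdash_B\gamma(f(a))$. As in \cite{vO06,FvO}, the pca $A[f]$ is specified up to isomorphism by a universal property: there is a decidable morphism $A\to A[f]$ with respect to which $f$ is representable, and every other such morphism out of $A$ factors uniquely through it. In our models of $A[f]$ this morphism is the identity function, so uniqueness is automatic.

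A local operator $J$ {\em forces $f$ to be realizable}, or briefly {\em forces\/} $f$, if $\{a\}\vdash_AJ\{f(a)\}$. An equivalent condition is $f^{-1}U\vdash_AJU$, because $\langle x\rangle\mu x\eta$ maps $J\{b\}$ into $JU$ for all $b\in U$.

\section{Geometric morphisms and right adjoints}
We begin with the first characterization. Condition iv) is Johnstone's.

\begin{theorem}\label{adj}For an applicative morphism $\gamma :A\to B$, the following are equivalent:
\begin{rlist}
\item $\gamma$ is computationally dense;
\item $\tilde\gamma :T(A)\to T(B)$ has a right adjoint;
\item $\gamma\varepsilon\leq\id_B$ for some applicative morphism $\varepsilon :B\to A$;
\item there is $q\in B$ such that each $b\in B$ has some $e\in A$ with $q\gamma(e)=\{b\}$.
\end{rlist}\end{theorem}
\begin{proof} i)$\Rightarrow$ii): for $V\subseteq B$ put
$$\delta V=\{a\in A\mid m\gamma(a)\subseteq V\}.$$
Then $m$ realizes $\gamma\delta V\vdash_BV$, which with (\ref{mon}) gives the `if' half of (\ref{tr}). The other half is density: if $b$ realizes $\gamma U_i\vdash_BV_i$, the $a$ belonging to $b$ realizes $U_i\vdash_A\delta V_i$.

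Now transpose, by (\ref{tr}), the three entailments
\begin{gather*}
\gamma U\vdash_B\gamma U,\qquad\qquad\gamma A\vdash_BV\quad\text{(for one fixed nonempty $V$)},\\
\gamma(\delta V\wedge\delta W)\ \vdash_B\ \gamma\delta V\wedge\gamma\delta W\ \vdash_B\ V\wedge W\ \vdash_B\ VW.
\end{gather*}
We obtain the unit $U\vdash_A\delta\gamma U$, the nonemptiness of $\delta V$, and $\delta V\wedge\delta W\vdash_A\delta(VW)$. As $\delta$ preserves inclusions, it is a morphism right adjoint to $\tilde\gamma$.

\noindent ii)$\Rightarrow$iii): restrict the right adjoint to singletons, $\varepsilon(b)=\delta\{b\}$.

\noindent iii)$\Rightarrow$iv): let $q$ realize $\gamma\varepsilon\leq\id_B$ and take $e\in\varepsilon(b)$.

\noindent iv)$\Rightarrow$i): for $b,e,a'$ with $q\gamma(e)=\{b\}$ and $b\gamma(a')$ defined, we have
$$\gamma(\pi ea')\ \vdash_B\ \gamma(e)\wedge\gamma(a')\ \vdash_B\ \{b\}\wedge\gamma(a')\ \vdash_B\ b\gamma(a').$$
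Let $m$ realize the composite, and for a given $b$ take $a=\pi e$.\end{proof}

By (\ref{tr}) and (F2), a dense $\gamma$ induces a geometric morphism. From now on $m$, $\delta$ and $\varepsilon(b)=\delta\{b\}$ are as in the first two steps of the proof.

\begin{corollary}\label{cons}Let $\gamma :A\to B$ be dense.
\begin{rlist}
\item $\gamma$ is decidable.
\item $\delta\gamma$ is a local operator.
\item If $\gamma$ induces an inclusion then $\gamma\varepsilon\simeq\id_B$. Conversely, it induces an inclusion if $\gamma\varepsilon'\simeq\id_B$ for any applicative morphism $\varepsilon'$.
\end{rlist}\end{corollary}
\begin{proof} i) For $v=\T,\F$ choose $e_v$ with $q\gamma(e_v)=\{v\}$. A case distinction gives $\{v\}\vdash_A\{e_v\}$, so $\gamma(v)\vdash_B\gamma(e_v)\vdash_B\{v\}$.

ii) The unit provides $\eta$. For $\mu$, put $W=(U\Rightarrow\delta\gamma V)$ and transpose
$$\gamma(\delta\gamma U\wedge W)\ \vdash_B\ \gamma U\wedge\gamma W\ \vdash_B\ \gamma\delta\gamma V\ \vdash_B\ \gamma V.$$

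iii) Restricting $V\vdash_B\gamma\delta V$ to singletons gives $\id_B\leq\gamma\varepsilon$. For the converse, $\gamma\varepsilon'V\vdash_BV$ transposes to $\varepsilon'V\vdash_A\delta V$, whence $V\vdash_B\gamma\varepsilon'V\vdash_B\gamma\delta V$.\end{proof}

\subsection{Evaluation maps}\label{evsec}
\begin{definition}\em A partial function $g$ on $A$ is an {\em evaluation map\/} if there are $\eta,\mu\in A$ such that, for all $a,p,e$,
$$g(\eta a)=a,\qquad g(\mu pe)\preceq g(e\,g(p)).$$
We then write $A_g$ for the set $A$ with the application $a*b=g(ab)$.\end{definition}

Every discrete local operator $J$ has an evaluation map: put $g(p)=a$ iff $p\in J\{a\}$. The two conditions are the axioms of $J$ for singletons. Conversely, for any evaluation map $g$, the same $\eta$ and $\mu$ make $g^{-1}$ a discrete local operator.

\begin{proposition}[cf.\ \cite{Kih}]\label{kl}Let $g$ be an evaluation map. Then $A_g$ is a pca, and the identity function $\iota :A\to A_g$ is a dense applicative morphism. It induces an inclusion with local operator $g^{-1}$, and it exhibits $A_g$ as $A[g]$.\end{proposition}
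\begin{proof} Put
\begin{gather*}
{\sf k}'=\langle x\rangle\eta(\langle y\rangle\eta x),\qquad r=\langle x\rangle\eta(\langle y\rangle\eta(xy)),\\
{\sf s}'=\langle x\rangle\eta(\langle y\rangle\eta(\langle z\rangle\mu(xz)(\mu(yz)))).
\end{gather*}
Since $g(\eta a)=a$, we have ${\sf k}'*a*b=a$ and $r*a*b\preceq ab$, and ${\sf s}'*a*b$ is defined. The second condition on $g$ reads $(\mu p)*e\preceq e*g(p)$. Using it twice,
$${\sf s}'*a*b*c\ \preceq\ (\mu(ac))*(\mu(bc))\ \preceq\ (\mu(bc))*(a*c)\ \preceq\ (a*c)*(b*c).$$
So $A_g$ is a pca and $\iota$ is applicative.

As ${\sf i}*a\preceq g(a)$, the element $\sf i$ represents $g$ with respect to $\iota$. It also witnesses density (take $a=b$ in the definition), so $\iota$ is decidable by \ref{cons}i). By the definition of $*$,
\begin{equation}\label{sh}U_i\vdash_{A_g}V_i\quad\text{iff}\quad U_i\vdash_Ag^{-1}V_i.\end{equation}
The entailment $V\vdash g^{-1}V$ is realized in $A$ by $\eta$, so it holds in $A_g$ by (\ref{mon}). Thus (F2) gives the inclusion and its local operator.

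Finally, if $g$ is representable with respect to $\gamma :A\to B$, then
$$\gamma(a)\wedge\gamma(b)\ \vdash_B\ \gamma(ab)\ \vdash_B\ \gamma(a*b),$$
so $\gamma$ is also an applicative morphism $A_g\to B$.\end{proof}

\subsection{Discrete morphisms}
For parallel geometric morphisms, $\alpha\leq\beta$ means that there is a natural transformation $\alpha^*\Rightarrow\beta^*$.

\begin{theorem}\label{disc}Let $\gamma :A\to B$ be discrete and dense. There are a partial function $f$ on $A$ and geometric morphisms
$$\alpha :\RT(B)\to\RT(A[f]),\qquad\beta :\RT(A[f])\to\RT(B)$$
with the following properties.
\begin{rlist}
\item The geometric morphism induced by $\gamma$ is $\alpha$ followed by the inclusion $\RT(A[f])\to\RT(A)$.
\item $\alpha\beta\leq\id$ and $\beta\alpha\leq\id$.
\item If $\gamma$ induces an inclusion, then $\beta\alpha\simeq\id$.
\item If $\gamma$ is projective, then $\alpha\beta\simeq\id$.
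\item If both hypotheses hold, then $\alpha$ is an equivalence.
\end{rlist}\end{theorem}
\begin{proof} Discreteness is invariant under $\simeq$, and so is density by \ref{adj}iii). So if $\gamma$ is projective, we may take it to be single-valued.

We have $p\in\delta\gamma\{a\}$ iff $m\gamma(p)\subseteq\gamma(a)$. Hence the local operator $\delta\gamma$ is discrete, and $m$ represents its evaluation map $f$ with respect to $\gamma$. By \ref{kl} we may take $A[f]=A_f$, and both $\gamma :A_f\to B$ and $\varepsilon :B\to A_f$ are applicative. We know that $\gamma\varepsilon\leq\id_B$. Also $\varepsilon\gamma\leq\id_{A_f}$, because
$$\varepsilon\gamma(a)\ \subseteq\ \delta\gamma\{a\}\ =\ f^{-1}\{a\}\ \vdash_{A_f}\ \{a\}.$$
By \ref{adj} both morphisms are therefore dense. Let $\gamma$ induce $\alpha$ and let $\varepsilon$ induce $\beta$. Then i) and ii) follow from (F1), and iii) from \ref{cons}iii).

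If $\gamma$ is single-valued, the displayed inclusion is an equality. Since $\{a\}\vdash_{A_f}f^{-1}\{a\}$, this gives iv). Together, iii) and iv) give v).\end{proof}

\begin{corollary}\label{sub}Suppose that an element of $A$ decides equality, that $B$ is nontrivial, and that $\RT(B)$ is a subtopos of $\RT(A)$. Then $\RT(B)$ is a retract of some $\RT(A[f])$. If $A={\cal K}_1$, it is equivalent to some $\RT({\cal K}_1[f])$.\end{corollary}
\begin{proof} By (F3) and \ref{cons}i), the inclusion comes from a dense, decidable $\gamma$. If $a\neq a'$, some element of $A$ sends $a$ to $\T$ and $a'$ to $\F$. By (\ref{mon}) and decidability, some element of $B$ sends $\gamma(a)$ to $\T$ and $\gamma(a')$ to $\F$. So $\gamma$ is discrete. For $A={\cal K}_1$ it is also projective, by (F4). Now apply \ref{disc}.\end{proof}

\begin{remark}\label{corr}\em The nontriviality of $B$ is tacit in \cite[2.11]{FvO}. It is needed, since the trivial pca gives the subtopos Set.

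In \cite[2.10]{FvO} the second inequality of ii) is printed as $\id\leq\beta\alpha$, although the proof there gives $\beta\alpha\leq\id$, as ours does. The printed form can fail. Let $B={\cal K}_2^{\rm rec}$ be the pca of total recursive functions, and let $\gamma=\kappa$. This morphism is discrete, and a universal function witnesses \ref{adj}iv). By (F1) and (F3), $\id\leq\beta\alpha$ would give a dense $\varepsilon':B\to{\cal K}_1[f]$ with $\id_B\leq\kappa\varepsilon'$. A realizer of this inequality yields a map $n:B\to\mathbb{N}$ with $n(b)\in\varepsilon'(b)$, which is continuous for the Baire topology. As $B$ has no isolated points, $n$ is not injective. But any two distinct elements of $B$ can be sent to $\T$ and $\F$, so $\varepsilon'$ is discrete by the argument of \ref{sub}. This is a contradiction.\end{remark}

\section{Least Local Operators}
To treat an arbitrary partial function, we first build an evaluation map from it.

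\begin{lemma}\label{free}For every partial function $f$ on $A$ there is an evaluation map $h$ such that
\begin{rlist}
\item $h^{-1}$ forces $f$;
\item if $f$ is representable with respect to a decidable $\gamma :A\to B$, so is $h$.
\end{rlist}\end{lemma}
\begin{proof} Write $[x,y,z]=\pi x(\pi yz)$, and generate the graph of $h$ inductively by the rules
\begin{gather*}
h[\T,\T,a]=a,\qquad\qquad h[\T,\F,a]=f(a)\ \text{ if }a\in{\rm dom}\,f,\\
h[\F,p,e]=c\ \text{ if }h(p)=a\text{ and }h(ea)=c.
\end{gather*}
The argument of $h$ determines which rule applies, so $h$ is single-valued by induction. (For trivial $A$ this is automatic.) The first and third rules make $h$ an evaluation map, with $\eta=\langle x\rangle[\T,\T,x]$ and $\mu=\langle xy\rangle[\F,x,y]$. The second rule gives i).

For ii), let $d$ witness decidability, let $t$ represent $f$, and let $r$ satisfy $r\gamma(a)\gamma(a')\subseteq\gamma(aa')$ whenever $aa'$ is defined. By (\ref{mon}) there are realizers $P_j$ of $\gamma[a_1,a_2,a_3]\vdash_B\gamma(a_j)$. Abbreviate $P_jz$ to $z_j$, and use the recursion theorem in $B$ to find $w$ with
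$$wz\ \preceq\ \ifte{dz_1}{(\ifte{dz_2}{z_3}{tz_3})}{w(rz_3(wz_2))}.$$
We show by induction on the rules that $h(x)=c$ implies $w\gamma(x)\subseteq\gamma(c)$. The first two rules are immediate. For the third, let $z\in\gamma[\F,p,e]$. The induction hypothesis for $p$ gives $wz_2\in\gamma(a)$, so $rz_3(wz_2)\in\gamma(ea)$. The induction hypothesis for $ea$ then gives $wz\in\gamma(c)$.\end{proof}

\begin{theorem}\label{least}For every partial function $f$ on $A$ the pca $A[f]$ exists, and $\RT(A[f])$ is the topos of sheaves for the least local operator forcing $f$.\end{theorem}
\begin{proof} Take $h$ from \ref{free}. By \ref{free}i) and (\ref{sh}), $f$ is representable with respect to the decidable morphism $A\to A_h$. By \ref{free}ii) and \ref{kl}, every decidable morphism representing $f$ factors through it. So $A_h$ is $A[f]$, and its local operator is $h^{-1}$, which forces $f$.

Let $J$ be any local operator forcing $f$. We must show that $h^{-1}\leq J$. Replacing $J$ by its meet with $h^{-1}$, we may assume that $J$ is discrete. Let $g$ be its evaluation map. By (\ref{sh}), a partial function is forced by $J$ exactly when it is representable with respect to the decidable morphism $A\to A_g$. This holds for $f$, hence for $h$ by \ref{free}ii). So $J$ forces $h$, which means that $h^{-1}\leq J$.\end{proof}

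The second characterization now follows.

\begin{corollary}\label{char}For a local operator $J$ in $\RT(A)$ the following are equivalent, each being understood up to isomorphism:
\begin{rlist}
\item the inclusion of $J$-sheaves has the form $\RT(A[f])\to\RT(A)$;
\item $J$ is the least local operator forcing some partial function;
\item $J$ is discrete and preserves unions;
\item the inclusion of $J$-sheaves is induced by a discrete, projective, dense morphism.
\end{rlist}\end{corollary}
\begin{proof} The equivalence of i) and ii) is \ref{least}. Under i), the operator $h^{-1}$ and the morphism $A\to A_h$ witness iii) and iv). Under iii), we have $J=g^{-1}$ for the evaluation map $g$ of $J$, so \ref{kl} gives i). Finally, iv) implies i) by \ref{disc}v).\end{proof}

We end with the third characterization. A local operator $J$ inverts the inclusion $2\to\nabla(2)$ iff $J\{\T\}\cap J\{\F\}\neq\emptyset$. One such operator is $\neg\neg$, which sends $\emptyset$ to itself and every other set to $A$.

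\begin{theorem}\label{eff}For a pca $A$, the following are equivalent:
\begin{rlist}
\item $\neg\neg$ is the least local operator inverting $2\to\nabla(2)$;
\item there is $q\in A$ such that every element of $A$ has the form $q\overline{n}$;
\item there is a geometric morphism $\RT(A)\to\Eff$.
\end{rlist}
The morphism in iii) is then unique up to isomorphism.\end{theorem}
\begin{proof} i)$\Rightarrow$ii): put $NU=\{q\mid q\overline{n}\in U\text{ for some }n\}$. This is a local operator, with $\eta={\sf k}$ and $\mu=\langle pex\rangle e(p(lx))(l'x)$, where $l,l'$ compute the components of a recursive surjection $\mathbb{N}\to\mathbb{N}^2$. The test for zero lies in $N\{\T\}\cap N\{\F\}$. Hence $\neg\neg\leq N$, so a single $q$ lies in every $N\{a\}$.

\noindent ii)$\Rightarrow$i): let $J$ be a local operator and let $c\in J\{\T\}\cap J\{\F\}$. With $S$ the successor, choose $w$ such that
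$$wx\ \preceq\ \mu c\,(\langle v\rangle\,\ifte{v}{\eta(qx)}{w(Sx)}).$$
Given a nonempty $U$, pick $n$ with $q\overline{n}\in U$. Since $c\in J\{\T\}$, we have $w\overline{n}\in JU$. Since $c\in J\{\F\}$, if $w\,\overline{j+1}\in JU$ then $w\overline{j}\in JU$. So $w\overline{0}$ lies in $JU$ for every nonempty $U$, and $\neg\neg\leq J$.

\noindent ii)$\Leftrightarrow$iii): by (F3), \ref{cons}i) and (F4), a geometric morphism to $\Eff$ can only be induced by $\kappa$. So it is essentially unique, and it exists iff $\kappa$ is dense. Condition ii) is \ref{adj}iv) for $\kappa$.\end{proof}

\end{document}
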